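# Small Nodal Sets of Solutions to Parabolic Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how small the nodal set $Z_t$ of a solution to $\partial_tu=\partial_i(a^{ij}\partial_ju)+b^i\partial_iu+cu$ can be. For an eigenmode with decay rate $\lambda$, Logunov's solution of the lower bound in Yau's conjecture gives $\mathcal H^{n-1}(Z_t)\ge c\sqrt\lambda$. In the first part, we show that neither this theorem nor Nadirashvili's conjecture has a parabolic analogue for time slices in high dimensions. For every $A>0$ and all large $n$, we construct one smooth equation on $\mathbb T^n$ and one solution that changes sign at every time, whose decay rate $\lambda(t)$ tends to infinity, and for which $\mathcal H^{n-1}(Z_t)\le\lambda(t)^{-A}$ at every time. In the second part, we show that the nodal measure can stay this small for arbitrarily long and then become arbitrarily large. Thus the dimension monotonicity of Huang and Jiang cannot be upgraded to a Sturm-type bound for the measure, even with loss and delay.

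## 1. Introduction

Let $u$ be a real solution of
$$\partial_tu=\partial_i(a^{ij}(x,t)\partial_ju)+b^i(x,t)\partial_iu+c(x,t)u \tag{1.1}$$
on $\mathbb T^n=(\mathbb R/2\pi\mathbb Z)^n$. We call the coefficients *regular* if they are real, $a$ is symmetric and uniformly elliptic, and their space-time derivatives of each order are bounded. We write
$$Z_t=\{x:u(x,t)=0\},\qquad \lambda(t)=-\frac{d}{dt}\log\|u(\cdot,t)\|_{L^2}.$$
For an eigenmode $u=e^{-\lambda t}\phi(x)$, the decay rate $\lambda(t)$ is the eigenvalue.

### 1.1. Small Nodal Set Theorem

Upper bounds for parabolic nodal sets go back to Lin [Li] for analytic coefficients and to Han–Lin [HL] in space-time. Huang–Jiang [HJ] proved that $\mathcal H^{n-1}(Z_t)$ is locally finite on every nontrivial time slice when $a$ is Lipschitz. Hallgren–Koirala–Ma [HKM] obtained parabolic Minkowski estimates and rectifiability.

In the elliptic theory there are also lower bounds. Yau conjectured that Laplace eigenfunctions have nodal measure comparable to $\sqrt\lambda$, and Donnelly–Fefferman [DF] proved this for analytic metrics. For smooth metrics the upper bound is false [OA1, OA2, XYZ], but the lower bound is a theorem of Logunov [Lo]; see [CM, SZ] for earlier estimates. Logunov's proof rests on Nadirashvili's conjecture, also proved in [Lo]: a harmonic function vanishing at the center of a unit ball has nodal measure at least $c(n)$ in that ball. See [Wa] for the sharp dependence on the doubling index.

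Our first result shows that both lower bounds fail for (1.1).

**Theorem 1.1.** *For every $A>0$ there is $n_0(A)$ with the following property. For $n\ge n_0$ there are regular coefficients on $\mathbb T^n\times[0,\infty)$ and a smooth solution $u$ of (1.1) such that, for every $t\geq0$, the function $u(\cdot,t)$ changes sign, $c\,4^t\le\lambda(t)\le C4^t$, and*
$$\mathcal H^{n-1}(Z_t)+\operatorname{Vol}\{u(\cdot,t)\le0\}\le\lambda(t)^{-A}. \tag{1.2}$$

**Remark 1.2.** At every time, $u$ changes sign within distance $C2^{-t}$ of the origin. Translating in space and time gives solutions in a fixed cylinder, with uniformly regular coefficients, that vanish at the center and have $\sup_t\mathcal H^{n-1}(Z_t)\to0$. So Nadirashvili's conjecture fails for time slices.

The same happens arbitrarily close to a time-independent equation.

**Theorem 1.3.** *Let $n\ge n_0(A)$. There is a smooth elliptic matrix $a_0(x)$ on $\mathbb T^n$ and, for each large integer $N$, an equation (1.1) on $\mathbb T^n\times[0,1]$ with*
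$$\|(a,b,c)-(a_0,0,0)\|_{C^l}\le C_lN^{-l}\quad\text{for all } l,$$
*which has a solution that changes sign, has $\lambda(t)=(1+o(1))N^2$, and satisfies (1.2), for all $t\in[0,1]$.*

A power of $\lambda$ is the right kind of rate, and $n_0(A)\ge2A+1$ is necessary. This follows by adapting an argument of Dong [Do] and Sogge–Zelditch [SZ].

**Proposition 1.4.** *Suppose the coefficients are regular and $\lambda_0\le\lambda(t)\le K\lambda_0$ on $[0,1]$. If $\lambda_0$ is large in terms of $n$, $K$ and the coefficient bounds, then $\int_0^1\mathcal H^{n-1}(Z_t)\,dt\ge c\lambda_0^{(1-n)/2}$.*

### 1.2. Non-monotonicity Theorem

For $n=1$ the number of zeros does not increase in time, by the theorem of Sturm and Angenent [An]. For $n\ge2$, Huang–Jiang [HJ] showed by examples that the nodal measure can increase, and proved for the Dirichlet problem that the dimension of $Z_t$ cannot. This leaves room for a weak Sturm theorem, in which the nodal measure over a long time window bounds the measure afterwards. Our second result excludes this in high dimensions.

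**Theorem 1.5.** *Let $n\ge n_0(A)$ and $J\subset\{0,1,2,\dots\}$. There is a solution as in Theorem 1.1, except that (1.2) is asserted only for $t\notin\bigcup_{j\in J}(j,j+1)$, such that*
$$\mathcal H^{n-1}(Z_t)\ge c\sqrt{\lambda(t)}\qquad\text{for } t\in[j+0.4,\,j+0.6],\ j\in J.$$

Taking $J=\{2^i: i\ge0\}$ gives the following.

**Corollary 1.6.** *For large $n$ there is a solution of an equation with regular coefficients for which no $T>0$ and no nondecreasing $F:[0,\infty)\to[0,\infty)$ satisfy*
$$\mathcal H^{n-1}(Z_t)\le F\Big(\sup_{t-1-T\le s\le t-1}\mathcal H^{n-1}(Z_s)\Big)\quad\text{for all } t\geq T+1 .$$

**Remark 1.7.** Our $n_0$ is very large, and no numerical exponent below is optimized. We do not settle the question in low dimensions, for analytic coefficients, or for the Euclidean measure of the space-time nodal set.

### 1.3. Outline

A Gaussian beam plus a small positive constant, which we call a floor, has its nodal set in a thin tube. But the floor does not decay, so it soon swallows the beam. To lower the floor, we let an oscillating solution rise above it, switch the floor off while it is hidden, and switch on a lower one. Most points see zeros only during these resets. In high dimensions, concentration of measure places most points at the bottom of a narrow funnel, where a reset is very brief. We then repeat the procedure inside the regions that still oscillate.

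Several tools come from earlier work. The counterexamples to Yau's upper bound [OA1, OA2, XYZ] realize logarithmic profiles satisfying a strict Hessian inequality by localized complex waves (compare [DSZ]). They obtain a nonvanishing jet by random superposition and absorb the error into the coefficients. We use a parabolic version of this scheme, and §4.1 is a quantitative relative of the preparation step of [OA1]. High dimension is also the source of the large exponents in [XYZ]. Iterated radial bumps for Pucci's inequality appear in [ASS, NT], and switching between modes appears in [Pl, Mi, KLP]. The new ingredients are the positive floors with their resets, and the funnel of Section 3.

Section 2 introduces profiles and cells. Section 3 constructs the funnel, and Section 4 proves the refinement theorem. Section 5 iterates it at a fixed frequency. Section 6 proves the main theorems.

## 2. Profiles and Cells

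Put $m=n-2$. Fix an integer $d\ge5A+10$, put $L=10^5d$, and take $m$ large in terms of $d$. In Sections 2–4, constants $c,C$ may depend on $d$ but not on $m$, unless they carry the subscript $m$.

For $z=(y,s)\in\mathbb R^m\times\mathbb R$, we write $\nabla$ for derivatives in $y$ and $D$ for derivatives in $z$. Tensors carry the operator norm. For a symmetric matrix, $\lambda_+$ and $\lambda_-$ are the largest and smallest eigenvalues, and $\mathcal P=\lambda_++\lambda_-$.

### 2.1. Charts and Gaussians

A *chart* on $\mathbb R^m_x\times\mathbb R_t$ consists of coordinates and an affine function
$$y=\frac{\varpi}{M}\big(x-x_0+2P(t-t_0)\big),\qquad s=\frac{\varpi^2}{M}(t-t_0),\qquad \mathsf a=\mathsf a_0+P\cdot x+|P|^2t,$$
where $M,\varpi>0$ and $P\in\mathbb R^m$. The function $e^{\mathsf a}v$ solves the heat equation if and only if $M v_s=\Delta_yv$. A *profile* is a real function $\psi(z)$, which stands for the size $e^{\mathsf a+M\psi}$. Define
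$$\omega^2=|\nabla\psi|^2-\psi_s,\qquad X=(-2\nabla\psi,1),\qquad \mathcal B=D^2\psi(X,X)+4\omega^2\lambda_+(\nabla^2\psi).$$

The *zoom* at $z_0$ with parameters $(p,\kappa,R)$ is the change
$$\tilde y=\frac{y-y_0+2p(s-s_0)}R,\qquad \tilde s=\frac{\kappa(s-s_0)}R,\qquad \psi=\psi(z_0)+p\cdot(y-y_0)+|p|^2(s-s_0)+\kappa R\tilde\psi .$$
By the chain rule it gives a new chart, with
$$\tilde M=\kappa RM,\quad \tilde P=P+\varpi p,\quad\tilde\varpi=\kappa\varpi,\quad \tilde\omega=\omega/\kappa,\quad\tilde{\mathcal B}=R\mathcal B/\kappa^3. \tag{2.1}$$
The zoom is *normalized* if $p=\nabla\psi(z_0)$ and $\kappa=\omega(z_0)$. In that case $\tilde\psi=-\tilde s+O(|\tilde z|^2)$.

For a complex symmetric matrix $\Gamma$ and $\zeta\in\mathbb C^m$, put $E_s=(I-2s\Gamma)^{-1}$ and
$$\varphi=\tfrac12\,y\cdot\Gamma E_sy+y\cdot E_s\zeta+s\,\zeta\cdot E_s\zeta+\text{const},\qquad G=(\det E_s)^{1/2}e^{M\varphi}. \tag{2.2}$$
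Then $\varphi_s=\nabla\varphi\cdot\nabla\varphi$ and $MG_s=\Delta G$. We call $G$ and its translates *Gaussians*, with profile $\operatorname{Re}\varphi$. We use them only where $|s\Gamma|\le1/10$, so the determinant is bounded above and below in terms of $m$. A Gaussian with real parameters is positive and is called *real*.

### 2.2. Cells and refinements

A *patch* consists of a smooth cutoff $0\le\chi\le1$, a profile $\psi$ defined near $\operatorname{supp}\chi$, and a tolerance $\tau>0$. Its *core* is the interior of $\{\chi=1\}$, and its *rim* is the rest of $\operatorname{supp}\chi$. We compare patches in a common chart. Tolerances transform like differences of profiles, so the *margin* $M\tau$ is independent of the chart. A patch is either a Gaussian with a cutoff or a cell, defined as follows.

**Definition 2.1.** A *cell of quality $q\le m^{-34}$* is a patch with its own chart, in which $\operatorname{supp}\chi\subset B_1$, $\tau=q^2$, and $\psi=-s+\phi$. Here $\phi$ is smooth on $B_2$ and, for some fixed unit vector $\xi\in\mathbb R^m$,
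$$|D^j\phi|\le q\quad(j=1,2,3),\qquad \phi_{ss}+4\phi_{\xi\xi}\ge100q^2 .$$

**Definition 2.2.** A *refinement* of a cell is a finite family of patches $(\chi_i,\psi_i,\tau_i)$ such that, at each point of $\bar B_1$:

* (R1) the point lies in the core of a patch with $\psi_i\ge\psi$;
* (R2) $\psi_i+\tau_i\le\psi+q^2$ for every patch whose support contains the point;
* (R3) if the point is in the rim of patch $i$, then it is in the core of a patch $i'$ with $\psi_{i'}\ge\psi_i+2\tau_i$.

**Lemma 2.3.** *Let $\psi$ be the profile of a cell, and let $f=f(y)$ satisfy $\partial_\xi f=0$. For the profile $\psi+f$, with gradient $p$, we have $\omega^2=1-\phi_s+|p|^2$ and*
$$\mathcal B\ge4\omega^2\big(\lambda_+(\nabla^2f)-2q\big)+4|p|^2\lambda_-(\nabla^2f)\ge4\omega^2\big(\mathcal P(\nabla^2f)-2q\big). \tag{2.3}$$
*At points where $|\nabla f|\le q$ and $|\nabla^2f|\le1$, we also have $\mathcal B\ge50q^2$.*

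*Proof.* For (2.3), use $|X|^2\le4\omega^2$, $|p|\le\omega$ and $\lambda_-(\nabla^2f)\le0$. For the last claim, $|p|\le2q$, and the direction $\xi$ gives
$$\mathcal B\ge D^2\phi(X,X)+4\omega^2\phi_{\xi\xi}-16q^2\ge\phi_{ss}+4\phi_{\xi\xi}-30q^2.\qquad\square$$

**Lemma 2.4 (Subdivision).** *Let $K\ge m$ and $0<\eta\le1$. Suppose that within distance $1/K$ of a bounded set $E$, a smooth profile satisfies*
$$K^{-1}\le\omega\le K,\qquad|\nabla\psi|\le K,\qquad\mathcal B\ge\eta/K,\qquad|D^2\psi|,\,|D^3\psi|\le\eta K .$$
*Then there is a random family of cells of quality $\eta^{1/2}K^{-34}$, obtained by normalized zooms, with $K^{-42}M\le\tilde M\le K^{-40}M$ and the following properties.*

1. *Every point of $E$ lies in the core of a cell with $\psi_i=\psi$ at that point.*
2. *We have $\psi_i\le\psi$ and $\tau_i\le\eta K^{-108}$. On the rim, $\psi_i+2\tau_i\le\psi$.*
3. *The supports lie in cubes of side at most $2K^{-43}$, within $1/K$ of $E$. A given point lies in at most $2^{m+1}$ supports, and in at most $e^5$ on average.*

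*Proof.* Take a uniformly random translate of the cubical grid of side $\ell=K^{-43}$. Consider a grid cube meeting $E$, with center $z^0$.

Choose $\mathsf b:\mathbb R\to[0,1]$ with $\mathsf b=0$ on $[-\frac12,\frac12]$, $\mathsf b=1$ outside $[-\frac12-\frac1m,\frac12+\frac1m]$, and $|\mathsf b^{(j)}|\le Cm^j$ for $j\le3$. Put
$$\psi_i=\psi-\eta K^{-107}\sum_j\mathsf b\big((z_j-z^0_j)/\ell\big).$$
Let $\chi_i$ be a standard product cutoff, equal to $1$ on the concentric cube of side $(1+2/m)\ell$ and supported in the one of side $(1+4/m)\ell$. This gives (1) and (3).

Make the normalized zoom at $z^0$ with $R=K^{-41}$. Its linear part has norm at most $4K/R$, and the inverse has norm at most $4K^2R$. Thus $\operatorname{supp}\chi_i$ lies in the new $B_1$, and the new $B_2$ lies within $1/K$ of $E$. In the new chart,
$$|D^2\tilde\psi|\le16\eta K^{-35},\qquad|D^3\tilde\psi|\le64\eta K^{-74},\qquad\tilde{\mathcal B}(0)\ge\eta K^{-45}.$$
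The term containing $\mathsf b$ has its first three derivatives bounded by $\eta K^{-48}$. Hence Definition 2.1 holds with $q=\eta^{1/2}K^{-34}$ and $\xi$ a top eigenvector of $\nabla^2\tilde\psi(0)$. In the old chart the tolerance is $\omega Rq^2\le\eta K^{-108}$, which gives (2). $\square$

**Lemma 2.5.** *Every cell has a refinement by at most $q^{-C_m}$ complex Gaussians, with cutoffs at scale $c_mq^2$ and tolerances at least $c_mq^6$. In the chart of a normalized zoom with $R=1$, each has $|\Gamma|\le1$ and $\zeta=i\xi'$ for a real unit vector $\xi'$.*

*Proof.* Make the normalized zoom with $R=1$ at $z_0\in\bar B_1$. Let $H=D^2\tilde\psi(0)$ and $\sigma=\tilde{\mathcal B}(0)/5$. By Lemma 2.3 with $f=0$, we have $9q^2\le\sigma\le2q$.

Let $\xi'$ be a top eigenvector of $H_{yy}$. Choose a real symmetric $\Gamma'$ with $-2\Gamma'\xi'=H_{ys}$ and $|\Gamma'|\le|H|$. In (2.2) take $\zeta=i\xi'$ and $\Gamma=H_{yy}-\sigma I+i\Gamma'$. At the origin,
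$$\varphi_s=-1,\qquad\nabla\varphi_s=2i\Gamma\xi',\qquad\varphi_{ss}=-4\,\xi'\cdot\Gamma\xi'.$$
Since $H_{ss}+4\lambda_+(H_{yy})=5\sigma$, we get $\operatorname{Re}D^2\varphi(0)=H-\sigma I$. Therefore, in the chart of the cell,
$$q^2|z-z_0|^2\le\psi-\operatorname{Re}\varphi\le|z-z_0|^2\qquad\text{for }|z-z_0|\le R_0:=c_mq^2 .$$
Put $\tau=q^2R_0^2/12$ and add $\tau$ to $\varphi$. Take a cutoff equal to $1$ on $B_{R_0/2}(z_0)$ and supported in $B_{R_0}(z_0)$. On the rim the profile is at most $\psi-2\tau$. On $B_{\sqrt\tau}(z_0)$ it is at least $\psi$. Letting $z_0$ range over a $\sqrt\tau$-net gives (R1)–(R3). $\square$

## 3. The Funnel

In this section we construct periodic functions that satisfy a Pucci inequality and have very steep slopes at most points. At those points they are nevertheless nearly constant. Put
$$k=\lfloor(m-1)/2\rfloor,\qquad r=1/\lceil k^{1/10}\rceil,\qquad\rho=r^L .$$
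All functions in this section are defined on $\mathbb R^m$ and depend only on two blocks of coordinates $y',y''\in\mathbb R^k$.

**Theorem 3.1.** *There are smooth functions $h^+,h^-,\Xi$ and a set $\mathcal T$, all $2\pi/\sqrt k$-periodic in each variable, and a constant $h_*\in[-2,0]$, such that for $h=h^\pm$:*

1. *$|h|\le2$ and $0\le\Xi\le1$. The $j$-th derivatives of $h$ and $\Xi$ are at most $C\rho^{-j}$ for $j=1,2$, and at most $C\sqrt k\rho^{-3}$ for $j=3$.*
2. *$\mathcal P(\nabla^2h)\ge c\,(|\nabla^2h|+|\nabla h|^2)-C$.*
3. *$|\nabla h|\ge cr/\rho$ on $\operatorname{supp}\Xi$.*
4. *$\max(h^+,h^-)\ge h_*$ everywhere, and $h\le h_*+r^3/10$ on $\mathcal T$.*
5. *$\Xi=1$ within distance $\rho/k$ of $\mathcal T$. The $\rho/k$-neighborhood of the complement of $\mathcal T$ has density at most $Ce^{-ck^{1/3}}$.*

*Proof.* **Step 1: an almost conformal map.** Let $\alpha=1/L$, and let $\epsilon>0$ be small in terms of $\alpha$. For $y\in\mathbb R^k$ put
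$$\zeta_l(y)=\frac1k\sum_{j=1}^ke^{il\sqrt k\,y_j}\quad(l=1,2),\qquad U=(\zeta_1,\epsilon\zeta_2)\in\mathbb R^4,\qquad Q=|U|^2 .$$
Then $|\nabla U|+|\nabla^2U|\le C$ and $|\nabla^3U|\le C\sqrt k$. The Gram matrix of $\nabla\operatorname{Re}\zeta_1$ and $\nabla\operatorname{Im}\zeta_1$ has eigenvalues $(1\pm|\zeta_2|)/2$.

Where $|U|\le\epsilon^3$ we have $|\zeta_2|\le\epsilon^2$. At such a point the directional derivatives satisfy $|U_v|^2\le\frac12+5\epsilon^2$ for all unit vectors $v$, and $|U_v|^2\ge\frac12-\epsilon^2$ for the unit vectors of some two-dimensional plane.

**Step 2: one funnel.** Fix a cutoff $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and supported in $[0,1]$. Put
$$\Phi(Q)=(Q+r^2)^{\alpha/2}-1,\qquad F=\chi(Q/\epsilon^6)\,\Phi(Q).$$
Then $r^\alpha-1\le F\le0$. Where $Q\le\epsilon^6/2$,
$$\nabla^2F(v,v)=2\Phi'\Big(|U_v|^2-(2-\alpha)\frac{\langle U,U_v\rangle^2}{Q+r^2}+O(|U|)\Big). \tag{3.1}$$
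The bracket is at least $-(1-\alpha)/2-C_0\epsilon^2$ for every unit $v$, with $C_0$ absolute. For a unit $v$ in the plane of Step 1 with $\langle U,U_v\rangle=0$, it is at least $\frac12-C_0\epsilon^2$. So $\mathcal P(\nabla^2F)\ge\alpha\Phi'/2$.

In this region $|\nabla^2F|+|\nabla F|^2\le C\Phi'$, and elsewhere the first two derivatives of $F$ are bounded. Thus $F$ satisfies (2).

Put $\sigma=r^{\alpha-2}$. Where $Q\le r^2$, the first two terms of the bracket in (3.1) form a nonnegative quadratic form. Hence
$$\nabla^2F=\sigma(S+O(r)),\qquad S\ge0,\quad c\le|S|\le C,\qquad|\nabla F|^2\le C\sigma. \tag{3.2}$$

**Step 3: nesting.** Define
$$h_0=\pm\operatorname{Re}\zeta_1(y''),\qquad h_{j+1}(y)=F(y')+\kappa_jr^\alpha\,\chi\big(Q(y')/r^2\big)\,h_j(y/r),$$
where $\kappa_j\le\frac12$ are small constants independent of $k$ and of the sign. Clearly $|h_j|\le2$. We show by induction that $h_j$ satisfies (2). This holds for $h_0$, whose first two derivatives are bounded.

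The function $\hat\chi(y)=\chi(Q(ry')/r^2)$ is nonnegative and has bounded first and second derivatives, so $|\nabla\hat\chi|^2\le C\hat\chi$. Therefore
$$\nabla^2(\hat\chi h_j)=\hat\chi\nabla^2h_j+O\big(\sqrt{\hat\chi}\,|\nabla h_j|+1\big).$$
The function $\mathcal P$ is positively homogeneous and $2$-Lipschitz. By Young's inequality, $\hat\chi h_j$ therefore satisfies (2) with new constants.

Let $g=h_{j+1}-F=\kappa_jr^\alpha(\hat\chi h_j)(\cdot/r)$ and $\mathsf t=|\nabla^2g|+|\nabla g|^2$. Rescaling gives $\mathcal P(\nabla^2g)\ge c'\mathsf t-C'\kappa_j\sigma$, with $c',C'$ independent of $\kappa_j$. Where $Q(y')>r^2$ we have $h_{j+1}=F$. Where $Q(y')\le r^2$, we use (3.2) and the monotonicity of $\mathcal P$ to get two bounds:
$$\mathcal P(\nabla^2h_{j+1})\ge c'\mathsf t-C'\kappa_j\sigma-Cr\sigma,\qquad\mathcal P(\nabla^2h_{j+1})\ge c\sigma-2\mathsf t-Cr\sigma .$$
Add $c'/4$ times the second bound to the first. For small $\kappa_j$ and large $k$ this gives $\mathcal P(\nabla^2h_{j+1})\ge c''(\sigma+\mathsf t)$, which completes the induction.

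**Step 4: the remaining properties.** Put $h^\pm=h_L$ and $\Xi_l=\prod_{i<l}\chi(Q(y'/r^i)/r^2)$. Then
$$h^\pm=\sum_{l<L}a_l\,\Xi_l\,F(y'/r^l)\pm a_L\,\Xi_L\operatorname{Re}\zeta_1(y''/\rho),$$
where $0<a_l\le2^{-l}$ and $cr\le a_L\le r$. Define
$$h_*=(r^\alpha-1)\sum_{l<L}a_l,\qquad\Xi=\chi\big(4Q(y''/\rho)/\epsilon^2\big)\prod_{l<L}\chi\big(2Q(y'/r^l)/r^2\big).$$
Let $\mathcal T$ be the set where $|U(y''/\rho)|$ and all $|U(y'/r^l)|$, $l<L$, are at most $k^{-1/3}$.

Property (1) follows by differentiation. On $\operatorname{supp}\Xi$ we have $\Xi_L=1$ and $|\zeta_2(y''/\rho)|\le\frac12$. Differentiating in $y''$ then gives (3).

The first part of (4) follows from $F\ge r^\alpha-1$. On $\mathcal T$ all $\Xi_l$ equal $1$, and
$$h^\pm-h_*\le C(r^{-2}k^{-2/3}+rk^{-1/3})=o(r^3).$$

Finally, the $L+1$ maps defining $\mathcal T$ are $C/\rho$-Lipschitz. For uniformly distributed $y$, each of their components is an average of $k$ independent bounded variables of mean zero. Since $k^{-1/3}=o(r)$, Hoeffding's inequality gives (5). $\square$

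## 4. The Refinement Theorem

Fix a number $N\ge1$. For a cell define
$$w=\max\Big\{1,\frac{|P|+\varpi}N\Big\},\qquad W=Mq^{500}w^{-1/d},\qquad V=W^{-3d/2}.$$
By (2.1), a zoom multiplies $w$ by at most $\max\{1,|p|+\kappa\}$. Primes refer to the cells of a refinement.

**Theorem 4.1.** *Every cell has a random refinement into cells and real Gaussians such that, for every $z\in\bar B_1$,*
$$\mathbb E\sum_{\text{cells whose support contains }z}V'\le V. \tag{4.1}$$
*The new cells satisfy*
$$M'\le q^{1/1000}M,\qquad M'q'^6\ge c_mMq^{500},\qquad w'\le C_mw,\qquad\varpi'\ge\varpi/2. \tag{4.2}$$
*There are at most $q^{-C_m}$ patches, and $|D^j\chi_i|\le C_{m,j}q^{-C_mj}$ in the chart of the given cell. In that chart the real Gaussians have $|\Gamma|+|\zeta|\le3$ and tolerance at least $c_m$.*

We treat cells of low and high quality separately. In each case, (4.2) and the bounds after it can be read off from the applications of Lemma 2.4. We verify (R1)–(R3) and (4.1). Choose orthonormal coordinates with $\xi=e_m$.

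### 4.1. Cells with $q<m^{-1000}$

Here we improve the quality. For small $\theta$, let $\gamma_\theta\ge0$ be a smooth $1$-periodic function with
$$\gamma_\theta''=1\text{ on }[\theta,1-\theta],\qquad|\gamma_\theta|+|\gamma_\theta'|\le C,\quad|\gamma_\theta''|\le C/\theta,\quad|\gamma_\theta'''|\le C/\theta^2. \tag{4.3}$$
Take $\theta=q^{1/1000}<1/m$ and independent uniform $Y_j\in[0,1]$. Put
$$f=q^{5/2}\sum_{j<m}\gamma_\theta(y_j/q+Y_j).$$
Then $0\le f\le q^2/2$, $|\nabla f|\le q$ and $|\nabla^2f|\le1$. By Lemma 2.3, the profile $\psi+f$ has $\mathcal B\ge50q^2$ everywhere, and $w'\le2w$ for the cells below.

Let $E_1\subset\bar B_1$ be the set where some $y_j/q+Y_j$ is at distance at least $2\theta$ from $\mathbb Z$. Let $E_2=\bar B_1\setminus E_1$.

Within $q\theta^2$ of $E_1$ we have $\lambda_+(\nabla^2f)\ge q^{1/2}$, so $\mathcal B\ge q^{1/2}$ by (2.3). After the zoom $(0,1,q\theta)$, Lemma 2.4 applies to $\psi+f$ on $E_1$ with $\eta=q^{3/2}$ and $K=1/\theta$. It gives $q'=q^{0.784}$ and $M'\ge q^{1.043}M$. Hence $W'\ge q^{-100}W$, and these cells contribute at most $V/2$ to (4.1).

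On $E_2$, apply Lemma 2.4 directly with $\eta=1$ and $K=q^{-2}$. It gives $q'=q^{68}$ and $M'\ge q^{84}M$, so $V'\le q^{-51000d}V$. A given point is within $1/K$ of $E_2$ with probability at most $(6\theta)^{m-1}\le q^{(m-1)/2000}$. For large $m$, these cells also contribute at most $V/2$.

Properties (R1)–(R3) follow from Lemma 2.4(1),(2) and $0\le f\le q^2/2$.

### 4.2. Cells with $m^{-1000}\le q\le m^{-34}$

Here we insert the floors. Translate all objects of Theorem 3.1 by a uniformly random vector. Put
$$\mu=\frac{q^2}{10},\qquad\Lambda=\frac\mu\rho,\qquad T=\frac\rho{r\Lambda},\qquad\Delta=\frac{\mu r^3}{10}.$$
Then
$$m^{9000d-2001}\le\Lambda\le m^C,\qquad T/\Delta=10r^{-4}\Lambda^{-2}. \tag{4.4}$$

Let $\mathcal S$ be a uniformly random translate of $\Delta\mathbb Z$; these are the reset times. Choose $\beta(s)\in[0,1]$ with $\beta=0$ where $\operatorname{dist}(s,\mathcal S)\le T$, with $\beta=1$ where $\operatorname{dist}(s,\mathcal S)\ge2T$, and with $|\beta^{(j)}|\le CT^{-j}$ for $j\le3$. Define
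$$f^\pm=\mu\big(3+h^\pm(y)-r^3\beta(s)\Xi(y)\big),\qquad\psi^\pm=\psi+f^\pm,\qquad\psi_*=\psi+\mu(3+h_*).$$
We have $0\le f^\pm\le q^2/2$. By Theorem 3.1(4),(5),
$$\max(\psi^+,\psi^-)\ge\psi_*\ \text{ where }\beta=0,\qquad\psi^\pm\le\psi_*-9\Delta\ \text{ where }y\in\mathcal T,\ \beta=1. \tag{4.5}$$

**Step 1: positivity of $\mathcal B$.** Fix a sign, and write $f=f^\pm$ and $p=\nabla\psi^\pm$.

Off $\operatorname{supp}\Xi$, the function $f$ is locally independent of $s$. If $\mathcal P(\nabla^2f)\ge3q$, then (2.3) gives $\mathcal B\ge q^2$. Otherwise Theorem 3.1(2) gives $|\nabla^2f|\le Cq$ and $|\nabla f|^2\le C\mu q\le q^2$. The last part of Lemma 2.3 then gives $\mathcal B\ge q^2$.

On $\operatorname{supp}\Xi$, Theorem 3.1(1)–(3) gives
$$cr\Lambda\le|p|\le C\Lambda,\qquad\mathcal P(\nabla^2f)\ge c\big(|\nabla^2f|+r^2\Lambda/\rho\big).$$
The time derivatives satisfy
$$|f_s|\le Cr^4\Lambda^2,\qquad|\nabla f_s|\le Cr^4\Lambda^2/\rho,\qquad|f_{ss}|\le Cr^5\Lambda^3/\rho .$$
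Thus $\omega^2=(1+O(r^2))|p|^2$, and
$$\mathcal B\ge4|p|^2\big(\mathcal P(\nabla^2f)-Cr^2|\nabla^2f|-Cq\big)-4|p||\nabla f_s|-|f_{ss}|\ge cr^4\Lambda^3/\rho. \tag{4.6}$$
In particular, $\omega\ge\frac12$ and $\mathcal B\ge q^2$ everywhere.

**Step 2: the new cells.** In $\bar B_1$ put
$$E_1=\{y\in\mathcal T,\ \operatorname{dist}(s,\mathcal S)\le2T\},\qquad E_2=\{y\notin\mathcal T\}.$$
We subdivide both $\psi^+$ and $\psi^-$ on each of these sets.

For $E_1$, first make the zoom $(0,\Lambda,\rho)$. Within $1/m$ of $E_1$ in the new coordinates we have $\Xi=1$. So (4.6) and Theorem 3.1(1) give
$$cr\le\tilde\omega\le C,\qquad|\nabla\tilde\psi|\le C,\qquad\tilde{\mathcal B}\ge cr^4,\qquad|D^2\tilde\psi|,|D^3\tilde\psi|\le C\sqrt k .$$
Lemma 2.4 applies with $\eta=1$ and $K=m$. The new cells have
$$q'=m^{-34}\ge q,\qquad M'\ge\mu m^{-42}M\ge m^{-2043}M,\qquad w'\le C\Lambda w .$$
A given point can lie in their supports only if $\operatorname{dist}(s,\mathcal S)\le3T$, which has probability $6T/\Delta$. By (4.4), their contribution to (4.1) is at most
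$$Cr^{-4}\Lambda^{-2}\cdot\Lambda^{3/2}m^{3100d}\,V\le V/2 .$$

For $E_2$, Lemma 2.4 applies directly with $\eta=1$ and $K=m^C\ge k/\rho$. Then $V'\le m^CV$, with a larger $C$. By Theorem 3.1(5), the contribution is at most $m^Ce^{-ck^{1/3}}V\le V/2$. This proves (4.1).

**Step 3: the floors.** For $s_0\in\mathcal S$ and $y_0$ in a $\sqrt\Delta$-net, take the real Gaussian whose profile at time $s_0$ is
$$\psi_*(y_0,s_0)-3\Delta+\nabla\phi(y_0,s_0)\cdot(y-y_0)-|y-y_0|^2 .$$
Its tolerance is $\Delta/2$. Its cutoff is a product of two factors:

* a spatial factor, equal to $1$ for $|y-y_0|\le3\sqrt\Delta$ and supported in $|y-y_0|\le4\sqrt\Delta$;
* a time factor, equal to $1$ near $[s_0,s_0+\Delta]$ and supported in $[s_0-T,s_0+\Delta+T]$.

Keep those patches that meet $\bar B_1$. On the support, $\varphi_s=|\nabla\varphi|^2\le C(q^2+\Delta)$, whereas $\partial_s\psi_*=-1+O(q)$. So the profile is
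$$\psi_i=\psi_*-3\Delta+(s-s_0)-|y-y_0|^2+o(\Delta),$$
where $o(\Delta)$ refers to $m\to\infty$. This has three consequences:

* every point of $\bar B_1$ lies in the core of a floor with $\psi_i\ge\psi_*-5\Delta\ge\psi$;
* $\psi_i\le\psi_*-\Delta$ on the whole support;
* $\psi_i\le\psi_*-10\Delta$ where $|y-y_0|\ge3\sqrt\Delta$.

The first gives (R1). Property (R2) follows from the second, from $f^\pm\le q^2/2$, and from Lemma 2.4(2).

It remains to check (R3). On the spatial rim of a floor, another floor is higher by at least $5\Delta$. On its time rim we have $\beta=0$. Such a point lies in $E_1\cup E_2$, hence in cores of cells with profiles $\psi^+$ and $\psi^-$, and the first part of (4.5) applies.

On the rim of a new cell we have $\psi_i+2\tau_i\le\psi^\pm$. If the point is in $E_1\cup E_2$, use Lemma 2.4(1). Otherwise the second part of (4.5) shows that a floor lies above $\psi^\pm$. This proves Theorem 4.1. $\square$

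## 5. Construction at a Fixed Frequency

From now on constants may depend on $m$, and $m\ge10^8d$. Let $N$ be a large integer, and put
$$\delta=N^{-10^{-7}},\qquad\Omega=N^{d+1},\qquad\ell=(N\Omega)^{-1}.$$
Let $I$ be a compact interval of length at most $2$. Let $\nu:\mathbb R\to[1,5]$ and $H:\mathbb R\to[\delta^2,\frac12]$ be smooth, with derivatives bounded independently of $N$. Choose $\Theta$ with $\Theta'=N^2\nu+mN$, and put
$$B=\exp\big(-\Theta(t)-N|x|^2/2\big).$$
Then $B\cos N\vartheta$ solves
$$\partial_tu=\Delta_xu+(\nu+|x|^2)\,\partial_\vartheta^2u .$$
The *beam* is $B$ with a cutoff equal to $1$ for $|x|^2\le4H(t)$ and supported in $|x|^2\le6H(t)$.

A *piece* $(\chi_i,G_i)$ is either the beam, or a Gaussian written in the variables $(x,t)$ together with a product of cutoffs. Its *domain* is the intersection of their supports, its *core* is the intersection of their cores, and its *rim* is the difference. For a family of pieces put
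$$\mathcal E=\Big(\sum_i\chi_i^2|G_i|^2\Big)^{1/2}.$$

**Proposition 5.1.** *For large $N$ there is a family of at most $N^C$ pieces on $\mathbb T^m\times I$, consisting of the beam, real Gaussians, and complex Gaussians as in Lemma 2.5, with the following properties.*

1. *$|D^j\chi_i|\le C_jN^{Cj}$, and $|\nabla^j\partial_t^lG_i|\le C_{j,l}\Omega^{j+2l}|G_i|$ on the domain. All charts have $1\le M\le N$, $\varpi\geq1$ and $|P|+\varpi\le C\Omega$.*
2. *$|G_i|\le e^{-N^{1/200}}\mathcal E$ on the rim.*
3. *$\mathcal E\ge e^{-\Theta-N}$, and every Gaussian satisfies $|G_i|\le e^{-\Theta-NH/2}$ on its domain.*
4. *No real Gaussian has a domain meeting $\{|x|^2\le100H(t)\}$.*
5. *If $t\in I\cap\ell^2\mathbb Z$ and $H(t)=\delta^2$, then at time $t$ the domains of the beam and of the complex Gaussians cover a volume at most $N^{-1.4d}$.*

*Proof.* **Step 1: the first generation.** With $\gamma_\theta$ as in (4.3), put
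$$\Psi=-\Theta(t)-NH(t)+N\delta^4\sum_{j=1}^m\gamma_{\delta^2}(x_j/2\pi).$$
Use the chart $y=x$, $s=Nt$, with $M=\varpi=N$ and $\mathsf a=0$. The profile $\psi=\Psi/N$ satisfies
$$\psi_s=-\nu+O(N^{-1}),\quad\psi_{ss}=O(N^{-1}),\quad\nabla\psi_s=0,\quad|\nabla\psi|\le C\delta^4,\quad|\nabla^2\psi|\le C\delta^2,\quad|D^3\psi|\le C .$$
At distance at least $\delta/4$ from $2\pi\mathbb Z^m$, we have $\lambda_+(\nabla^2\psi)\ge c\delta^4$, and hence $\mathcal B\ge c\delta^4$.

Apply Lemma 2.4 with $\eta=1$ and $K=\delta^{-5}$ on the set $\{x\in[-\pi,\pi]^m,\ |x|\ge\delta/2,\ t\in I\}$. Fix one outcome and project the cells to the torus. They satisfy
$$W\ge N\delta^{85210}/3\ge N^{0.99}.$$
For $|x|\le\delta/2$ we have $\log B\ge\Psi$, and on the rim of the beam we have $\log B\le\Psi-NH$. So these cells and the beam satisfy (R1) and (R3) relative to $\Psi$, if the beam is given margin $N\delta^2/2$.

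**Step 2: the tree.** Call a cell *terminal* if $W<N^{1/100}$, or if it is in the first generation and its support meets $\{|x|^2\le100H(t)\}$. Refine terminal cells by Lemma 2.5. Refine all other cells by Theorem 4.1, with independent random choices, and continue with the new cells.

A nonterminal cell has $Mq^{500}\ge N^{1/100}$ and $w\le M^d\le N^d$. By (4.2), every cell therefore satisfies
$$Mq^6\ge cN^{1/100},\qquad w\le CN^d .$$
In particular, all margins are at least $cN^{1/100}$.

In each generation $M$ is at least halved, while $\varpi$ is at most halved. So there are $O(\log N)$ generations, and $\varpi\ge M\ge1$. A cell has at most $q^{-C}$ children, and $M'\le q^{1/1000}M$. Induction then bounds the number of Gaussians descending from it by $M^{1000C}$.

The pieces are the beam and all Gaussians of the tree. Each Gaussian is given the product of its own cutoff and those of its ancestors. Property (4) holds by construction. Property (1) follows from the bounds above and (2.2).

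**Step 3: the rims are hidden.** Induction with (R1) and (R2) gives two facts about any cell.

* Each point of its support has a descendant Gaussian whose profile there is at least that of the cell. The point lies in the cores of this Gaussian and of all intermediate cells.
* Every descendant Gaussian has, on its domain, profile at most that of the cell plus the cell's tolerance.

Together with Step 1, these facts give (3).

Now let $z$ be in the rim of a piece. Among that piece and its ancestors, take the oldest patch whose rim contains $z$. Then $z$ is in the cores of all older ones. By (R3) and the two facts, another piece has $z$ in its core and has logarithmic size larger by at least $cN^{1/100}-C$. This proves (2).

**Step 4: the volume.** Fix $t$ with $H(t)=\delta^2$. At time $t$, the beam and the terminal cells of the first generation lie in $\{|x|\le11\delta\}$. This set has volume at most $CN^{-10d}$.

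Consider any other cell of the first generation and a point of its support. By iterating (4.1), the expected sum of $V$ over the terminal descendants containing the point is at most $N^{-0.99\cdot3d/2}$. Each of them has $V\ge N^{-0.01\cdot3d/2}$. So the point lies in the domain of a descendant complex Gaussian with probability at most $N^{-1.47d}$.

Let $Y_i$ be the volume covered at time $t$ by the complex Gaussians descending from the $i$-th such cell. The $Y_i$ are independent, and
$$0\le Y_i\le\delta^m\le N^{-10d},\qquad\sum_i\mathbb EY_i\le CN^{-1.47d}.$$
Chernoff's inequality gives $\mathbb P\big(\sum Y_i\ge\frac12N^{-1.4d}\big)\le e^{-N}$. There are only polynomially many times in $I\cap\ell^2\mathbb Z$, so some outcome satisfies (5). $\square$

## 6. Proof of the Main Theorems

### 6.1. Proof of Theorems 1.1 and 1.5

Theorem 1.1 is the case $J=\emptyset$ of Theorem 1.5.

**Step 1: joining the frequencies.** Write points of $\mathbb T^n$ as $(\vartheta_0,\vartheta_1,x)$ with $x\in\mathbb T^m$, and read the index of $\vartheta_j$ modulo $2$. Choose a smooth $\Pi\ge0$ on $\mathbb T^m$ with $\Pi=|x|^2$ for $|x|\le2$. Choose a smooth $2$-periodic function $\nu$ with values in $[1,5]$, equal to $1$ on $[-0.2,0.2]$ and to $5$ on $[0.8,1.2]$. Put
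$$\mathcal L=\Delta_x+\sum_{i=0,1}\big(\nu(t-i)+\Pi(x)\big)\partial_{\vartheta_i}^2=\operatorname{div}(a_0\nabla\,\cdot\,).$$

For $j\ge0$, apply Proposition 5.1 with $N_j=2^jN_0$, the interval $I_j=[j-0.2,j+1.2]$, and the function $\nu(t-j)$. Here $N_0$ is a large integer. If $j\notin J$, take $H_j=\delta_j^2$. If $j\in J$, take $H_j=\delta_j^2$ outside $(j+0.3,j+0.7)$ and $H_j=\frac12$ on $[j+0.4,j+0.6]$.

Normalize $\Theta_j(j)=\Theta_{j-1}(j)$. For $|t-j|\le0.2$,
$$\Theta_{j-1}'-\Theta_j'\ge N_j^2/5. \tag{6.1}$$
Multiply the cutoffs of the $j$-th family by a time cutoff equal to $1$ on $[j-0.1,j+1.1]$ and supported in the interior of $I_j$.

Let $\mathcal E$ now refer to all the pieces together, and let $N,\Omega,\ell$ refer to $j=\lfloor t\rfloor$. We call a quantity *negligible* if it is $O(N^{-l}\mathcal E)$ for every $l$. By (6.1) and Proposition 5.1(2),(3), every piece is negligible on its rim, including the new time rim. Consequently
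$$|\nabla\log\mathcal E|\le C\Omega,\qquad|\partial_t\log\mathcal E|\le C\Omega^2. \tag{6.2}$$

In the chart of a complex Gaussian, put $\mathsf y=y+2s\nabla\varphi$. The operators $y_i+2M^{-1}s\,\partial_i$ commute with $M\partial_s-\Delta$. Hence $(\gamma^0+\gamma\cdot\mathsf y)G$ is an exact solution for all $(\gamma^0,\gamma)\in\mathbb C^{m+1}$. Choose all these coefficients independently and uniformly in the unit disc, and define
$$v=\sum_{\rm real}\chi_iG_i+\sum_{\rm complex}\chi_i\operatorname{Re}\big((\gamma_i^0+\gamma_i\cdot\mathsf y_i)G_i\big),\qquad u=v+\sum_j\hat B_j\cos N_j\vartheta_j .$$
Here $\hat B_j$ is the $j$-th beam multiplied by its cutoff.

Errors in the equation occur only on rims. So $\mathcal R=(\partial_t-\mathcal L)u$ and all its derivatives are negligible. Moreover,
$$|\nabla^j\partial_t^lu|\le C_{j,l}N^C\Omega^{j+2l}\mathcal E, \tag{6.3}$$
with $C$ independent of $j$ and $l$.

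**Step 2: the first jet does not vanish.** We claim that for some choice of the coefficients,
$$|u|+|\nabla u|+|\partial_tu|\ge N^{-C}\mathcal E\quad\text{everywhere.} \tag{6.4}$$
We first prove this for each of the functions $\hat v=v\pm\hat B_{j-1}\pm\hat B_j\pm\hat B_{j+1}$ on $\mathbb T^m\times[j,j+1]$, with $\hat B_{-1}=0$. Fix a point and a large constant $C_1$.

Suppose first that every complex Gaussian has $\chi_i|G_i|<N^{-C_1}\mathcal E$ at this point. If the point is in the domain of no beam, then $\hat v\ge\mathcal E/2$, because real Gaussians are positive. Otherwise no real Gaussian is present, by Proposition 5.1(4), and one or two beams carry almost all of $\mathcal E$. Two beams have different decay rates by (6.1). In either case $|\hat v|+|\partial_t\hat v|\ge c\,\mathcal E$.

Suppose instead that some complex Gaussian has $\chi_i|G_i|\ge N^{-C_1}\mathcal E$. Then the point is in its core. In its chart, $\nabla\mathsf y$ is close to the identity, so we can prescribe
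$$\mathfrak a=(\gamma^0+\gamma\cdot\mathsf y)G,\qquad\mathfrak b=G\,\nabla(\gamma\cdot\mathsf y)$$
at the point. The solution $(\gamma^0+\gamma\cdot\mathsf y)G$ has value, gradient and $s$-derivative
$$\mathfrak a,\qquad\mathfrak b+M\mathfrak a\nabla\varphi,\qquad\mathfrak a\,\partial_s\log G+2\,\mathfrak b\cdot\nabla\varphi .$$
Since $\operatorname{Im}\nabla\varphi$ is close to a unit vector, we can prescribe their real parts by choosing $\operatorname{Re}\mathfrak a$, $\operatorname{Re}\mathfrak b$ and $\operatorname{Im}\mathfrak b$ in turn. Thus $(\gamma^0,\gamma)$ maps onto the space $\mathbb R^{m+2}$ of real first jets in $(x,t)$, with a right inverse of norm at most $N^C/\mathcal E$. The jet of $\hat v$ is therefore smaller than $\varepsilon\mathcal E$ with probability at most $(N^C\varepsilon)^{m+2}$.

A net of mesh $\varepsilon N^{-C}$ has at most $N^C\varepsilon^{-m-1}$ points. Take $\varepsilon$ to be a sufficiently large negative power of $N$. By (6.2) and the derivative bounds, the claim for all $\hat v$ then holds on $[j,j+1]$ with probability at least $1-N_j^{-1}$. As $\sum N_j^{-1}<1$, one choice works for all $j$.

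At a point of $\mathbb T^n$, choose the signs in $\hat v$ to be those of the cosines. Since $1-|\cos|\le|\sin|$, the $(x,t)$-jets of $u$ and $\hat v$ differ by at most $C\Omega^2|\nabla_\vartheta u|$ plus a negligible term. This proves (6.4).

**Step 3: the exact equation.** Put
$$\varsigma=\frac{\mathcal R}{u^2+|\nabla u|^2+u_t^2},\qquad\varrho=\frac1{1-\varsigma u_t}.$$
Then $u$ solves (1.1) exactly with
$$a=\varrho a_0,\qquad b=\varrho\varsigma\nabla u-a_0\nabla\varrho,\qquad c=\varrho\varsigma u .$$
By (6.3) and (6.4), $(a,b,c)-(a_0,0,0)$ and all its derivatives are $O(N^{-l})$ for every $l$. So the coefficients are regular.

By Proposition 5.1(3), $v$ and $\partial_tv$ are smaller than $\max_je^{-\Theta_j}$ by every power of $N$, where the maximum is over the families present. The beams are orthogonal, and $\|B_j\|_{L^2}$ is comparable to $N^{-m/4}e^{-\Theta_j}$. Hence $\lambda(t)$ is a weighted average of the $\Theta_j'(t)$, up to $o(1)$, and is comparable to $4^t$. At $x=0$ the beams dominate, so $u$ changes sign within distance $C/N$ of the origin.

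**Step 4: the upper bound.** We use the following form of a lemma of Yomdin [Yo].

**Lemma 6.1.** *For each $p\geq 1$ there is $\varepsilon(n,p)>0$ such that the following holds. If $f$ is smooth on $B_{20n}\subset\mathbb R^n$, $\sup_{B_1}|f|=1$ and $|\nabla^pf|\le\varepsilon$, then $\mathcal H^{n-1}(\{f=0\}\cap B_1)\le C(n,p)$.*

*Proof.* The function $f$ is within $C\varepsilon$ of a polynomial of degree less than $p$. Norms on such polynomials are equivalent, so there are points $x_i\in B_1(10ne_i)$ with $|f(x_i)|\ge c$. By Lagrange interpolation, each line through $x_i$ contains fewer than $p$ zeros.

No zero in $B_1$ has order $p$ or more, so the zero set lies in countably many smooth hypersurfaces. For $x\in B_1$, the vectors $x-x_i$ are uniformly independent. Hence one of them is uniformly transversal to any given tangent hyperplane. The area formula for the radial projections from the $x_i$ gives the bound. $\square$

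Let $t\notin\bigcup_{j\in J}(j,j+1)$, and suppose $u\le0$ at some point at time $t$. Then a beam or a complex Gaussian satisfies $\chi_i|G_i|\ge N^{-C}\mathcal E$ there. By (6.2) and Proposition 5.1(1), the ratio $|G_i|/\mathcal E$ changes by a bounded factor over distances $O(\ell)$ and times $O(\ell^2)$ inside the core. Since this ratio is smaller than every power of $N$ on the rim, that whole neighborhood lies in the core. Proposition 5.1(5), applied at a nearby grid time, shows that the $\ell$-neighborhood of $\{u(\cdot,t)\le0\}$ has volume at most $CN^{-1.4d}$. So this set is covered by at most $C\ell^{-n}N^{-1.4d}$ balls of radius $\ell$.

Rescale one of these balls to $B_1$. By (6.3), the $p$-th derivatives of the rescaled function are at most $C_pN^{C-p}\mathcal E$. By (6.4) and $u_t=\mathcal Lu+\mathcal R$, some spatial derivative of order at most two is at least $N^{-C}\mathcal E$ at the center. For a fixed large $p$, Taylor's formula then shows that the supremum over $B_1$ is at least $c_pN^{-C}\mathcal E$, and Lemma 6.1 applies. Summing over the balls gives
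$$\mathcal H^{n-1}(Z_t)\le C\ell^{-1}N^{-1.4d}=CN^{2-0.4d}\le CN^{-2A-2}.$$
Since $\lambda(t)\le CN^2$, this proves (1.2) for large $N_0$.

**Step 5: the lower bound.** Let $j\in J$ and $t\in[j+0.4,j+0.6]$. Only the $j$-th family is present, and $H_j=\frac12$. For $|x|\le\frac12$,
$$\hat B_j\ge e^{-\Theta_j-N/8}>N^Ce^{-\Theta_j-N/4}\ge|v| .$$
So $u$ has at least $2N$ zeros on each $\vartheta_j$-circle over this ball. Projecting along these circles gives $\mathcal H^{n-1}(Z_t)\ge cN\ge c\sqrt{\lambda(t)}$. $\square$

### 6.2. Proof of Theorem 1.3 and Proposition 1.4

*Proof of Theorem 1.3.* Apply Proposition 5.1 once, with $\nu\equiv1$, $H\equiv\delta^2$ and $I=[-0.2,1.2]$. Define $u$ as in Step 1 from this single family, without a time cutoff. The matrix $a_0$ is now independent of $t$ and $N$. Steps 2–4 apply unchanged on $[0,1]$, and give $\lambda(t)=N^2+mN+o(1)$. $\square$

*Proof of Proposition 1.4.* Let $t\in[\frac12,1]$. The smoothing estimates over a time interval of length $1/\lambda_0$, together with $\lambda(t)\le K\lambda_0$, give
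$$\|u\|_\infty+\lambda_0^{-1/2}\|\nabla u\|_\infty\le C\lambda_0^{n/4}\|u\|_2 .$$
Since $\|u\|_2^2\le\|u\|_1\|u\|_\infty$, it follows that
$$\|u\|_2\le C\lambda_0^{n/4}\|u\|_1,\qquad\|\nabla u\|_\infty\le C\lambda_0^{(n+1)/2}\|u\|_1 .$$
The sets $\{\pm u>0\}$ have perimeter at most $\mathcal H^{n-1}(Z_t)$. By the divergence theorem, for almost every $t$,
$$-\frac d{dt}\|u\|_1\le C\|\nabla u\|_\infty\,\mathcal H^{n-1}(Z_t)+C\|u\|_1 .$$
Divide by $\|u\|_1$ and integrate over $[\frac12,1]$. This yields
$$\frac{\lambda_0}2-C\log\lambda_0\le C\lambda_0^{(n+1)/2}\int_0^1\mathcal H^{n-1}(Z_t)\,dt,$$
which is the claim. $\square$
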